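\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}
\def\cs{\mathbin{\#}}
\def\U{\Upsilon}
\def\bd{\bar\delta}
\DeclareMathOperator{\writhe}{wr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Upsilon and the four-genus of differences of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $K=aT(p,q)\cs -bT(p',q')$ with $p<p'$, both $\tau(K)$ and $\U_K(2/p)$ give lower bounds on the four-genus. Livingston and Van Cott found families in which the larger bound is sharp for all $a$ and $b$. We show that if $p=2$ or $p'\le p+2$, it is always sharp up to an error that is independent of $q$ and $q'$. The same estimate holds for $aq/bq'$ large if $p$ is even or $p'\le 2p$. We also compute the four-genus exactly for new infinite families. One consequence is a genus one cobordism between $T(3,14)$ and $T(5,8)$, which answers a question of Feller and Park.
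\end{abstract}

\maketitle

\section{Introduction}

By the work of Kronheimer and Mrowka~\cite{km}, the smooth four-genus of a torus knot equals its genus, $g(T(p,q))=(p-1)(q-1)/2$. Far less is known about differences of torus knots. Throughout this paper,
$$J=T(p,q),\qquad L=T(p',q'),\qquad K=aJ\cs -bL,$$
where $J$ and $L$ are positive torus knots, $2\le p<p'<q'$, and $a,b\ge1$. The invariants $\tau$ of~\cite{os} and $\U$ of~\cite{oss} give the bound
$$g_4(K)\ \ge\ M(K):=\max\Big\{|\tau(K)|,\ \tfrac p2\big|\U_K(\tfrac2p)\big|\Big\}.$$

Livingston and Van Cott~\cite[Theorem 2]{lvc} proved that $g_4(K)=M(K)$ for all $a$ and $b$ when $(q,q')=(p'r,pr)$ and $r<p'/(p'-p)$. For given $p$ and $p'$, this covers finitely many pairs of knots. They also treated three infinite families with $p=2$ and $p'\le4$. For $a=b=1$ and $p=2$, equality was proved for $p'=3,4$ by Feller~\cite{feller}, and for $p'=6$ by Baader, Feller, Lewark and Zentner~\cite{bflz}. Baader and Feller~\cite{bf} found the cobordism distance between $T(2,q)$ and $T(n,n)$ up to an error linear in $n$.

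We prove three theorems. The first places no condition on $q$, $q'$, $a$ or $b$; its proof occupies parts of Sections~\ref{sec:one}, \ref{sec:two} and~\ref{sec:even}. The second gives exact values and is proved in Sections~\ref{sec:one} and~\ref{sec:two}. The third allows braid indices that are far apart and is proved in Section~\ref{sec:even}.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, if $p=2$ or $p'\le p+2$, then
\begin{equation}\label{eq:main}
M(K)\ \le\ g_4(K)\ \le\ M(K)+Cp'(a+b).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:exact}
The equality $g_4(K)=M(K)$ holds in the following cases.
\begin{enumerate}
\item For all $a$ and $b$, if $p'=p+1$ and the two bounds defining $M(J\cs-L)$ are equal. These are precisely the pairs of knots of the form
$$J=T\big(p,\ (p+1)r+(p^2+p-1)s\big),\qquad L=T\big(p+1,\ pr+(p^2-1)s\big),$$
with $1\le r\le p$ and $s\ge0$.
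\item For $a=b$ and any fixed $L=T(p+1,q')$ with $q'\ge p^2$, for all $q$ with at most $p-1$ exceptions.
\item For all $a$ and $b$, if $J=T(3,9s+5)$ and $L=T(5,5s+3)$ with $s\ge1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:far}
Suppose that $p$ is even or that $p'\le2p$. There is a number $c$, depending only on $p'$, such that \eqref{eq:main} holds whenever $aq\ge c\,bq'$.
\end{theorem}

The bound $M(K)$ grows at least linearly with $q'$, while the error in \eqref{eq:main} does not involve $q$ or $q'$. In particular, Theorem~\ref{thm:main} determines the cobordism distance from a two-strand torus knot to any torus knot, up to a constant multiple of the braid index of the latter. Applying~\cite{bf} to one full twist at a time would leave an error that grows with $q'$. We show in Section~\ref{sec:limits} that the order $p'(a+b)$ of the error in Theorem~\ref{thm:main} is best possible.

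In Theorem~\ref{thm:exact}(1), the case $s=0$ is the case $p'=p+1$ of~\cite[Theorem 2]{lvc}, and the case $p=2$ follows from~\cite{feller}. A new example is the pair $T(3,23)$, $T(4,17)$. Feller and Park~\cite{fp} classified the pairs of torus knots at cobordism distance one, leaving a single pair undecided. Taking $s=1$ in Theorem~\ref{thm:exact}(3) settles that pair:
$$g_4\big(T(3,14)\cs-T(5,8)\big)=1.$$

We have not been able to prove \eqref{eq:main} for all $p<p'$. The remaining cases are stated at the end of the paper.

\subsection{Related constructions}
Our cobordisms come from rewriting a braid and then deleting letters, as in~\cite{baader,bflz,feller}. The braid $P$ of Section~\ref{sec:one} encodes a case of Baader's scissor equivalence~\cite{baader}, and Lemma~\ref{lem:pass}(1) is the argument of~\cite{lvc}. We found identity \eqref{eq:conic} from the braid monodromy of a conic tangent to three lines. Persson~\cite{persson} used covers of that configuration to construct plane curves with many $A_n$ singularities. For related results in the locally flat category, which also use cabling, see~\cite{blmt}.

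\subsection{Outline}
Section~\ref{sec:upsilon} computes $M(K)$. Section~\ref{sec:bands} reduces the theorems to finding a single cobordism from $L$ to a closed $p$-braid. Such cobordisms are constructed for $p'=p+1$ in Section~\ref{sec:one}, for $p'=p+2$ in Section~\ref{sec:two}, and for $p$ even or $p'\le2p$ in Section~\ref{sec:even}. Section~\ref{sec:limits} discusses the error term and open problems.

\section{The Upsilon bound}\label{sec:upsilon}

We use the following facts.
\begin{itemize}
\item The invariants $\tau$ and $\U$ are concordance homomorphisms. They satisfy $|\tau|\le g_4$ and $|\U(t)|\le t\,g_4$ for $0<t\le1$, and $\tau=g$ on positive torus knots~\cite{os,oss}.
\item For $0\le i<n$ and $t\in[\frac{2i}n,\frac{2i+2}n]$, one has $\U_{T(n,n+1)}(t)=-i(i+1)-\frac12n(n-1-2i)t$; see~\cite{oss}.
\item For coprime $n,m\ge1$, one has $\U_{T(n,m+n)}=\U_{T(n,m)}+\U_{T(n,n+1)}$; see~\cite{fk}.
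\end{itemize}

Given a torus knot $T=T(n_1,n_0)$, run the Euclidean algorithm $n_{i-1}=N_in_i+n_{i+1}$, $0\le n_{i+1}<n_i$, and set
$$\phi_p(n)=\sum_{k\ge1}\max\{n-kp,0\},\qquad \Phi_p(T)=\sum_{i\ge1}N_i\,\phi_p(n_i).$$

\begin{lemma}\label{lem:upsilon}
For every integer $p\ge2$, we have $-\frac p2\U_T(\frac2p)=g(T)-\Phi_p(T)$.
\end{lemma}

\begin{proof}
With $i=\lfloor n/p\rfloor$, the second fact gives
$$-\tfrac p2\U_{T(n,n+1)}(\tfrac2p)=\tfrac12n(n-1)-ni+\tfrac p2i(i+1)=g(T(n,n+1))-\phi_p(n).$$
The genus satisfies the same recursion as $\U$, so the lemma follows from the third fact.
\end{proof}

We have $\Phi_p(J)=0$. From now on we write $\Phi=\Phi_p(L)$, which is positive. The two bounds defining $M(K)$ are $|ag(J)-bg(L)|$ and $|ag(J)-bg(L)+b\Phi|$. Therefore
\begin{equation}\label{eq:M}
2M(K)=b\,\Phi+\big|\,2a\,g(J)-b\,(2g(L)-\Phi)\,\big|.
\end{equation}
The two bounds agree at $a=b$ exactly when $2g(L)-2g(J)=\Phi$.

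\section{Band moves and closed braids}\label{sec:bands}

For oriented links $A$ and $B$, let $d(A,B)$ be the least number of oriented band moves that convert $A$ into $B$, where split unknots may be added or removed at no cost. The moves trace out a cobordism with $d(A,B)$ saddles, so for knots we have $2g_4(A\cs-B)\le d(A,B)$.

We use the same symbol for a braid and its closure. We write $\sqcup$ for split union and $\sim$ for conjugacy, and we include $B_k$ in $B_n$ on the first $k$ strands. Put
$$\delta_n=\sigma_1\sigma_2\cdots\sigma_{n-1},\qquad \bd_n=\sigma_{n-1}\cdots\sigma_2\sigma_1,$$
so that $\delta_n\sim\bd_n$ and $T(n,m)=\delta_n^m$. Let $F_n$ be the full twist, which is central in $B_n$, with $F_0=F_1=1$. The following identities are standard:
\begin{gather}
\delta_n\sigma_i=\sigma_{i+1}\delta_n,\qquad \bd_n\sigma_{i+1}=\sigma_i\bd_n\qquad(1\le i\le n-2),\label{eq:shift}\\
F_n=\delta_n^n=\bd_n^n=(\sigma_{n-1}\bd_n)^{n-1}=F_{n-1}\bd_n\delta_n.\label{eq:full}
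\end{gather}

Besides conjugation and destabilization, we use two operations.
\begin{itemize}
\item Inserting or deleting a conjugate of $\sigma_i^{\pm1}$ costs one band move.
\item If $\beta$ is supported on $k$ consecutive strands, then $k$ band moves convert $\alpha\beta$ into $\alpha\sqcup\beta$, where $\beta$ is now closed as a $k$-braid. We call this \emph{splitting off} $\beta$, and we call its inverse \emph{merging}. Neither changes the total writhe.
\end{itemize}
If $A$ and $B$ are split unions of closed braids, the notation
$$A\xrightarrow{\ k+O(n)\ }B$$
means that $d(A,B)\le k+O(n)$ and also $\writhe(A)-\writhe(B)=k+O(n)$. All constants implied by $O(\cdot)$ are universal. Labels add when arrows are composed. The knot $L$ is always represented by $\delta_{p'}^{q'}$, whose writhe is $2g(L)+p'-1$.

\begin{lemma}\label{lem:pass}
\
\begin{enumerate}
\item If $2g(L)-2g(J)=\Phi$ and $d(J,L)\le\Phi$, then $g_4(K)=M(K)$ for all $a$ and $b$.
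\item Suppose that $L\xrightarrow{\Phi+O(p')}\beta$ with $\beta\in B_p$. Then \eqref{eq:main} holds if $\beta$ is a power of $\delta_p$. It also holds if $\beta$ is a word of length $\ell$ and $aq\ge pb\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pair off $\min\{a,b\}$ copies of $J$ and $-L$, and use Seifert surfaces for the other summands. If $a\le b$, the resulting genus is at most $a\Phi/2+(b-a)g(L)=bg(L)-ag(J)$. If $a\ge b$, it is at most $b\Phi/2+(a-b)g(J)=ag(J)-bg(L)+b\Phi$. Both numbers are at most $M(K)$.

(2) Separate the connected summands, apply the hypothesis to each copy of $L$, and merge. This gives $d(bL,\beta^b)\le b\Phi+O(p'b)$ and $d(aJ,\delta_p^{aq})=O(pa)$.

Under either assumption, one of $\delta_p^{aq}$ and $\beta^b$ is the product of the other with a positive word. For the second assumption, this holds because $F_p=\delta_p^p$ is central and each $F_p\sigma_i^{\pm1}$ is a positive braid. Hence
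$$d(\delta_p^{aq},\beta^b)\le|aq(p-1)-b\writhe(\beta)|=\big|2a\,g(J)-b(2g(L)-\Phi)\big|+O(p'(a+b)).$$
Now add the three estimates and compare with \eqref{eq:M}.
\end{proof}

\section{Consecutive braid indices}\label{sec:one}

\subsection{A factorization of the full twist}
Define $\epsilon\in B_p$ and $P,W\in B_{p+1}$ by
$$\epsilon=\sigma_{p-1}\bd_p,\qquad P=\sigma_p\,\delta_p^{p+1},\qquad W=F_p\,\sigma_{p-1}\sigma_p\,\bd_p .$$
By \eqref{eq:full}, $\epsilon^{p-1}=F_p$. Each of $P$ and $W$ contains the letter $\sigma_p$ once. Deleting it leaves $\delta_p^{p+1}$ and $F_p\epsilon$, respectively.

\begin{lemma}\label{lem:W}
We have $P\sim\delta_{p+1}^p$, and $F_{p+1}^N=\sigma_pW^N\sigma_p^{-1}\delta_p^N$ for all $N\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:full},
\begin{equation}\label{eq:deltap}
\delta_{p+1}^p=F_{p+1}\delta_{p+1}^{-1}=F_p\bd_{p+1}.
\end{equation}
Reading this backwards gives $\bd_{p+1}^p=\delta_p\sigma_p\delta_p^p$, which is conjugate to $P$.

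Next, \eqref{eq:shift} and \eqref{eq:deltap} give $\delta_{p+1}^p\sigma_p=F_p\sigma_{p-1}\bd_{p+1}=W$. Thus
$$\sigma_pW\sigma_p^{-1}=\sigma_p\delta_{p+1}^{-1}F_{p+1}=\delta_p^{-1}F_{p+1}.$$
Take $N$th powers and use that $F_{p+1}$ is central.
\end{proof}

Deleting all the letters $\sigma_p^{\pm1}$ from this factorization shows that
\begin{equation}\label{eq:block1}
F_{p+1}^N\xrightarrow{\ N+O(1)\ }(F_p\epsilon)^N\delta_p^N .
\end{equation}
The right side is a power of $\delta_p$ if $p-1$ divides $N$.

We will also need a cruder estimate. Write $m=pr+j$ with $0\le j<p$, and split $\delta_{p+1}^m$ into $\delta_{p+1}^{pr}\sim P^r$ and $\delta_{p+1}^j$. Delete the $r+j$ letters $\sigma_p$ and merge. This gives
\begin{equation}\label{eq:crude}
\delta_{p+1}^m\xrightarrow{\ O(p+m/p)\ }\delta_p^{\,m+\lfloor m/p\rfloor}.
\end{equation}

\subsection{Exact values}
Combining the two parts of Lemma~\ref{lem:W} removes the error term.

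\begin{proposition}\label{prop:exact}
Let $N\ge0$ and $r\ge1$. Then $N+r-1$ deletions of positive letters and one positive destabilization convert a braid conjugate to $\delta_{p+1}^{(p+1)N+pr}$ into the $p$-braid
$$\beta=(F_p\epsilon)^N\,\delta_p^{N+(p+1)r}.$$
\end{proposition}

\begin{proof}
Since $F_{p+1}$ is central, the given braid is conjugate to
$$F_{p+1}^N\cdot\delta_p^{-N}P^r\delta_p^N=\sigma_pW^N\sigma_p^{-1}P^r\delta_p^N=\sigma_p\,W^N\,\delta_p^{p+1}\,P^{r-1}\,\delta_p^N.$$
The last word is positive and contains $\sigma_p$ exactly $N+r$ times. Delete all of these letters but the first, and destabilize.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(1) and (2)]
Here $\Phi=\lfloor q'/(p+1)\rfloor$, so $q'=(p+1)\Phi+j$ with $1\le j\le p$. Put
$$r=p+1-j,\qquad N=\Phi+j-p.$$
Then $1\le r\le p$, $\ q'=(p+1)N+pr$, and $N+r-1=\Phi$. Whenever $N\ge0$, Proposition~\ref{prop:exact} gives a braid $\beta$ with
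\begin{equation}\label{eq:wr}
d(L,\beta)\le\Phi,\qquad \writhe(\beta)=2g(L)-\Phi+p-1.
\end{equation}

For (1), assume that $2g(L)-2g(J)=\Phi$; that is, $(p-1)(q-1)=p(q'-1)-\Phi$. The right side is congruent to $N$ modulo $p-1$, and $N\ge2-p$. Hence $N=(p-1)s$ with $s\ge0$. Then $\beta=\delta_p^{q_0}$ with $q_0=(p+1)r+(p^2+p-1)s$, and \eqref{eq:wr} shows that $q_0=q$. So Lemma~\ref{lem:pass}(1) applies. Conversely, \eqref{eq:wr} shows that every pair listed in (1) satisfies $2g(L)-2g(J)=\Phi$.

For (2), the assumption $q'\ge p^2$ gives $\Phi\ge p-1$, so $N\ge0$. We can write $\beta=\epsilon^i\delta_p^{q_0}$ for some $q_0$ and some $0\le i<p-1$. If $q\le q_0$, then $\delta_p^q$ is obtained from $\beta$ by deleting positive letters. If $q\ge q_0+p$, it is obtained by inserting positive letters, because $\epsilon^{p-1}=\delta_p^p$. In both cases
$$d(J,L)\le\Phi+|(p-1)q-\writhe(\beta)|=2M(J\cs-L),$$
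by \eqref{eq:wr} and \eqref{eq:M}. This proves (2) for $a=b=1$. The case $a=b$ follows because $g_4$ is subadditive and $M$ is homogeneous.
\end{proof}

\section{Braid indices that differ by two}\label{sec:two}

\subsection{Powers of the full twist}
We work in $B_{p+2}$. Let $F[i,j]$ be the full twist on strands $i,\dots,j$, and let $G\cong B_p$ be the group of braids on strands $2,\dots,p+1$. Put
$$\rho=\delta_{p+2}\bd_{p+1}=\sigma_1\cdots\sigma_p\,\sigma_{p+1}\,\sigma_p\cdots\sigma_1 .$$
By \eqref{eq:shift}, $\rho$ commutes with $G$. The half twist in $B_{p+2}$ is the product of $\rho$ and the half twist in $G$, so
\begin{equation}\label{eq:rho}
F_{p+2}=\rho^2F[2,p+1].
\end{equation}
For each $e$ with $1\le e\le p-1$, the braid relations give
$$\rho=(\sigma_1\cdots\sigma_e)(\sigma_{p+1}\cdots\sigma_{e+2})\ \sigma_{e+1}\ (\sigma_{e+2}\cdots\sigma_{p+1})(\sigma_e\cdots\sigma_1).$$
Deleting the middle letter leaves the product of the commuting braids
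\begin{align*}
\alpha_e&=\sigma_1\cdots\sigma_e\,\sigma_e\cdots\sigma_1=F[1,e+1]\,F[2,e+1]^{-1},\\
\alpha'_e&=\sigma_{p+1}\cdots\sigma_{e+2}\,\sigma_{e+2}\cdots\sigma_{p+1}=F[e+2,p+2]\,F[e+2,p+1]^{-1}.
\end{align*}
The next lemma uses each value of $e$ equally often.

\begin{lemma}\label{lem:block2}
For $s\ge0$, we have $F_{p+2}^{(p-1)s}\xrightarrow{2(p-1)s+O(p)}F_p^{(p+3)s}$.
\end{lemma}

\begin{proof}
Let $\xi=\delta_{e+1}\sigma_{e+1}\delta_{e+1}^{-1}$. Since $\delta_{e+2}=\xi\delta_{e+1}$ and $\delta_{e+1}$ commutes with $F[1,e+1]$, we have
$$F[2,e+2]=\delta_{e+2}F[1,e+1]\delta_{e+2}^{-1}=\xi F[1,e+1]\xi^{-1}.$$
So two band moves replace any power of $F[1,e+1]$ by the same power of $F[2,e+2]$. Symmetrically, two band moves replace any power of $F[e+2,p+2]$ by the same power of $F[e+1,p+1]$. It follows that $2s+4$ band moves convert a subword $\rho^{2s}$ into $\lambda_e^{2s}\mu_e^{2s}$, where
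$$\lambda_e=F[2,e+2]\,F[2,e+1]^{-1},\qquad \mu_e=F[e+1,p+1]\,F[e+2,p+1]^{-1}.$$
These moves lower the writhe by $2s$, and both $\lambda_e$ and $\mu_e$ lie in $G$.

By \eqref{eq:rho}, our braid is $\rho^{2s(p-1)}F[2,p+1]^{(p-1)s}$. For $e=1,\dots,p-1$ in turn, convert the leftmost remaining $\rho^{2s}$ in this way, and commute $\mu_e^{2s}$ to the right past the remaining powers of $\rho$. At the end, all the $\lambda_e$ stand to the left of all the $\mu_e$. Each of the products $\prod\lambda_e^{2s}$ and $\prod\mu_e^{2s}$ telescopes to $F[2,p+1]^{2s}$. The result is $F[2,p+1]^{(p+3)s}$, in which the two outer strands close to split unknots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p'\le p+2$]
Let $k=p'-p$, and write $q'=(p-1)p's+m$ with $0\le m<(p-1)p'$. Then
$$\Phi=k\lfloor q'/p'\rfloor+O(1)=k(p-1)s+O(p).$$
Split $L$ into $F_{p'}^{(p-1)s}$ and $\delta_{p'}^m$. By \eqref{eq:block1} or Lemma~\ref{lem:block2}, the first piece goes to a power of $\delta_p$ by an arrow labeled $k(p-1)s+O(p)$. Since $m=O(p^2)$, applying \eqref{eq:crude} $k$ times takes the second piece to a power of $\delta_p$ by an arrow labeled $O(p)$. Merge the two pieces and apply Lemma~\ref{lem:pass}(2).
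\end{proof}

\subsection{An exact family with braid indices three and five}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(3)]
Here $\Phi=2s=2g(L)-2g(J)$, so by Lemma~\ref{lem:pass}(1) it suffices to show that $d(J,L)\le2s$. Take $p=3$ and $e=2$ above, and write
$$\alpha=\alpha_2=\sigma_1\sigma_2^2\sigma_1,\qquad \alpha_2'=\sigma_4^2,\qquad E=F[2,4]=(\sigma_2\sigma_3)^3.$$
Since $F_5$ is central, $L$ is the closure of
$$F_5^s\cdot\alpha^{2s}\delta_5^3\alpha^{-2s}=\rho^{2s}E^s\cdot\alpha^{2s}\delta_5^3\alpha^{-2s}.$$
Deleting one letter from each $\rho$ costs $2s$ band moves and gives
$$\alpha^{2s}\sigma_4^{4s}E^s\alpha^{2s}\delta_5^3\alpha^{-2s}\ \sim\ E^s\alpha^{2s}\delta_5^3\sigma_4^{4s}.$$
We claim that the closure of this braid is $J$.

From $\delta_5^2\sigma_2=\sigma_4\delta_5^2$ and the centrality of $\delta_5^5$, we get $\delta_5^3\sigma_4=\sigma_2\delta_5^3$. Also, $\alpha$ commutes with $\sigma_2$, and $\alpha\sigma_2^2=F_3$. The braid therefore equals $E^sF_3^{2s}\delta_5^3$. By \eqref{eq:shift} and \eqref{eq:deltap},
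$$\delta_5^3=\delta_4^3\,\sigma_4\sigma_3\sigma_2=F_3\bd_4\,\sigma_4\sigma_3\sigma_2.$$
Remove the single letter $\sigma_4$ by destabilizing, and move $E^s$ cyclically to the end. Using \eqref{eq:shift} again, we obtain
$$F_3^{2s+1}\,\bd_4\,\sigma_3\sigma_2E^s=F_3^{2s+1}\,\sigma_2\sigma_1F_3^s\,\bd_4.$$
This word contains $\sigma_3$ once. A second destabilization leaves $F_3^{3s+1}(\sigma_2\sigma_1)^2=\bd_3^{\,9s+5}$, as claimed.
\end{proof}

\section{Larger differences of braid index}\label{sec:even}

The remaining results follow from the next proposition.

\begin{proposition}\label{prop:reduce}
Suppose that $p$ is even or that $p'\le2p$. Then $L\xrightarrow{\Phi+O(p')}\beta$ for some $\beta\in B_p$ of length at most $c'q'$, where $c'$ depends only on $p'$.
\end{proposition}

\subsection{Two lemmas}

\begin{lemma}\label{lem:near}
If $p<n\le2p$ and $N\ge0$, then $F_n^N\xrightarrow{(n-p)N+O(p)}\beta$ for some $\beta\in B_p$.
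\end{lemma}

\begin{proof}
Let $k=n-p$. The case $k=1$ is \eqref{eq:block1}, so assume that $k\ge2$. The braid $R=\bd_n\delta_{p+1}$ rotates the last $k$ strands around the first $p$ by $1/k$ of a turn. It commutes with $B_p$, and $F_n=R^kF_p$. By \eqref{eq:shift},
$$\sigma_pR\sigma_p^{-1}=\sigma_p\bd_n\delta_p=\bd_n\sigma_{p+1}\delta_p,$$
and the last word contains $\sigma_p$ once. Split $F_p^N$ off from $F_n^N$, conjugate the remaining $R^{kN}$ by $\sigma_p$, and delete the $kN$ letters $\sigma_p$. What is left is a split union of three braids, each on at most $p$ strands. Add trivial strands as needed and merge them.
\end{proof}

The second lemma transfers twisting from the outermost $p$ strands of a braid to the next $p$ strands.

\begin{lemma}\label{lem:conic}
Let $p$ be even and $e\ge0$. Put $U=F_{e+p}F_e^{-1}$ and $V=F_{e+2p}F_{e+p}^{-1}$. If $\gamma\in B_e$ and $0\le N\le N'$, then
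$$\gamma\,U^NV^{N'}\xrightarrow{\ pN'+O(p)\ }\gamma\,U^{N+N'}\sqcup\beta$$
for some $\beta\in B_p$. Here $\gamma U^NV^{N'}$ has $e+2p$ strands and $\gamma U^{N+N'}$ has $e+p$ strands.
\end{lemma}

\begin{proof}
Let $p=2w$, and divide the last $2p$ strands into four consecutive blocks of $w$ strands. For $i=1,2,3$, let $x_i$ be the positive crossing of blocks $i$ and $i+1$. Put $z=F_{e+w}F_e^{-1}$. The $x_i$ satisfy the braid relations, $z$ commutes with $x_2$ and $x_3$, and all four commute with $\gamma$. With $X=x_2x_1x_3x_2$ and $Y=XU$, the usual cabling of full twists gives
$$U=zx_1zx_1,\qquad V=XUX,\qquad Y^2=UV=F_{e+2p}F_e^{-1}.$$
In particular, $Y^2$ commutes with $z$ and the $x_i$.

Let $H\cong B_p\times B_p$ be generated by the braids on blocks $1,2$ and the braids on blocks $3,4$. This group contains $x_1$ and $x_3$, commutes with $U$ and $V$, and is normalized by $Y$. Any element of $H$ can be split off as two $p$-braids using $2p$ band moves.

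Set $\kappa=x_2^{-1}z$. Since $Yx_1^{-1}=x_2x_1x_3x_2zx_1z$, we have
\begin{equation}\label{eq:conic}
\kappa\,(Yx_1^{-1})\,\kappa^{-1}=zx_1x_3x_2zx_1x_2=zx_1z\,x_3\,x_2x_1x_2=U\,x_3x_2x_1 .
\end{equation}
Inverting this and multiplying by $Y^2$ gives
\begin{equation}\label{eq:conic2}
\kappa\,(x_1Y)\,\kappa^{-1}=(x_3x_2x_1)^{-1}\,V .
\end{equation}
With $\nu=e+p$, the braid $x_2$ is the positive word
$$x_2=\prod_{i=0}^{w-1}\big(\sigma_{\nu+i}\,\sigma_{\nu+i-1}\cdots\sigma_{\nu+i-w+1}\big),$$
which contains $\sigma_\nu$ exactly $w$ times. Deleting these $w$ letters turns $x_3x_2x_1$ into an element $h\in H$. We now proceed in two steps.

\vskip.05in
\noindent{\bf Step 1.} Let $m=N'-N$, so that $\gamma U^NV^{N'}=\gamma Y^{2N}(h^{-1}V)^mh^m$. Split off $h^m$. Insert $wm$ letters $\sigma_\nu^{-1}$ to turn each $h^{-1}$ into $(x_3x_2x_1)^{-1}$. By \eqref{eq:conic2}, the result is conjugate to
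$$\gamma Y^{2N}(x_1Y)^m=\gamma Y^{N+N'}h'$$
for some $h'\in H$. Split off $h'$.

\vskip.05in
\noindent{\bf Step 2.} Let $m'=N+N'$, so that $\gamma Y^{m'}=\gamma(Yx_1^{-1})^{m'}h''$ for some $h''\in H$. Split off $h''$. By \eqref{eq:conic}, what remains is conjugate to $\gamma(Ux_3x_2x_1)^{m'}$. Delete $wm'$ letters $\sigma_\nu$ to get $\gamma U^{m'}h^{m'}$, and split off $h^{m'}$. The last $p$ strands now close to split unknots.

\vskip.05in
Finally, merge the eight $p$-braids that were split off. Apart from splitting and merging, which cost $O(p)$, we used $w(m+m')=pN'$ band moves. Each of them lowered the writhe by one.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduce}}
We first claim that, for $p<n\le p'$ and $N\ge0$,
\begin{equation}\label{eq:twists}
F_n^N\xrightarrow{\ N\phi_p(n)+O(n)\ }\beta_n\qquad\text{for some }\beta_n\in B_p .
\end{equation}
For $n\le2p$ this is Lemma~\ref{lem:near}. Otherwise $p$ is even. Write $n=mp+e$ with $0\le e<p$, and for $1\le i\le m$ set
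$$\Lambda_i=F_{n-ip}^N\,\big(F_{n-ip+p}\,F_{n-ip}^{-1}\big)^{iN}\in B_{n-ip+p}.$$
Then $\Lambda_1=F_n^N$. For $i<m$, apply Lemma~\ref{lem:conic} with $n-(i+1)p$ in place of $e$, with $\gamma=F_{n-(i+1)p}^N$, and with $N'=iN$. This takes $\Lambda_i$ to the split union of $\Lambda_{i+1}$ and a $p$-braid, by an arrow labeled $piN+O(p)$.

We arrive at $\Lambda_m=F_{e+p}^{mN}F_e^{(1-m)N}$. If $e=0$, this is a $p$-braid. If $e>0$, split off the second factor and apply Lemma~\ref{lem:near} to the first, with label $emN+O(p)$. Then merge all the $p$-braids. The errors add up to $O(mp)=O(n)$, and the main terms add up to
$$N\Big(p\binom m2+em\Big)=N\sum_{k=1}^m(n-kp)=N\phi_p(n).$$
This proves \eqref{eq:twists}.

Now run the Euclidean algorithm with $n_0=q'$ and $n_1=p'$. As long as $n_i>p$, split $\delta_{n_i}^{n_{i-1}}$ into $F_{n_i}^{N_i}$ and $\delta_{n_i}^{n_{i+1}}$. Apply \eqref{eq:twists} to the first piece. Replace the second piece by $\delta_{n_{i+1}}^{n_i}$, which has the same closure and whose writhe is smaller by $n_i-n_{i+1}$. Stop once $n_i\le p$, and merge everything into one $p$-braid $\beta$.

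The main terms add up to $\Phi$. The errors add up to $O(\sum_{i\ge1}n_i)$, which is $O(p')$ because $n_{i+2}<n_i/2$.

It remains to bound the length. The number of pieces merged into $\beta$ is bounded in terms of $p'$. By construction, each piece is a product of at most $O(p'q')$ words, each of length bounded in terms of $p'$. So $\beta$ has length at most $c'q'$, with $c'$ depending only on $p'$. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p=2$, and of Theorem~\ref{thm:far}]
Combine Proposition~\ref{prop:reduce} with Lemma~\ref{lem:pass}(2). If $p=2$, then $\beta$ is automatically a power of $\delta_2$. In general, we may take $c=p'c'$.
\end{proof}

\section{The limits of the formula}\label{sec:limits}

\subsection{The error term}
Let $p=3u$ with $u\ge2$, and take $J=T(p,2p+1)$, $L=T(p+1,2p-1)$ and $a=b$. The two knots have the same genus and $\Phi=1$, so $M(K)=a$. On the other hand,
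$$\Phi_3(J)=2\phi_3(p)=3u^2-3u,\qquad \Phi_3(L)=\phi_3(p+1)+\phi_3(p-2)=3u^2-4u+2.$$
By Lemma~\ref{lem:upsilon}, $g_4(K)\ge\frac32|\U_K(\frac23)|=a(u-2)$. Thus
$$g_4(K)-M(K)\ge a\,(p/3-3),$$
and the error in Theorem~\ref{thm:main} cannot be replaced by $o(p')(a+b)$.

\subsection{The knots $aT(2,13)\cs-bT(3,4)$}
This family is posed as an open problem in~\cite{lvc}. For $b\le2a$, the bounds given there are $6a-2b\le g_4\le6a-b$. We show that the lower bound is the correct value.

By Proposition~\ref{prop:exact} with $p=2$, $N=0$ and $r=2$, one band move converts $T(3,4)$ into $T(2,6)$. Hence $g_4(T(2,13)\cs-T(3,4))\le4$. Likewise, two band moves convert $2T(3,4)$ into $T(2,6)\cs T(2,6)=\sigma_1^6\sigma_2^6$. Inserting two letters gives $\sigma_1^6\sigma_2\sigma_1\sigma_2^6=\sigma_1^{12}\sigma_2\sigma_1$, whose closure is $T(2,13)$. Hence $g_4(T(2,13)\cs-2T(3,4))\le2$.

If $b\le2a$, then $K$ is a connected sum of copies of these two knots and of $T(2,13)$. Each of the three has four-genus at most the value of $6a-2b$ on it, so $g_4(K)=6a-2b$.

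\subsection{Open problems}
We do not know whether \eqref{eq:main} holds for all $a$, $b$, $q$ and $q'$ when $p\ge3$ and $p'\ge p+3$. By Lemma~\ref{lem:pass}, it would suffice to arrange that the braid in Proposition~\ref{prop:reduce} be a power of $\delta_p$, and to extend the proposition to odd $p$ with $p'>2p$. The first undecided case is $(p,p')=(3,6)$, where the question is whether $d(T(6,12N),T(3,27N))\le 6N+O(1)$.

We also do not know whether the error in Theorem~\ref{thm:main} always vanishes when $p=2$ and $a=b=1$, as it does for $p'=3,4,6$ by~\cite{bflz,feller}.

\end{document}
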